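\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\dn}{\nabla\mkern-12mu\nabla}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\extd}{\mathrm d}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Quantum Jet Bundles with Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majid and Sim\~ao constructed jet bimodules of all orders over a noncommutative algebra from a flat torsion free bimodule connection, and raised the problem of removing flatness. We allow curvature and cut the jets out of the braided shuffle algebra by Ricci identities. Their bimodule structure then exists to order $k$ if and only if the first $k-3$ covariant derivatives of the curvature are bimodule maps. In this case only indecomposable quantum symmetric forms can obstruct the jet sequence. It is therefore exact in all orders when these forms are generated in degree one, with no assumption on Spencer cohomology. Vector bundles need no connection of their own. Three counterexamples show that flatness cannot simply be deleted and that neither of the two hypotheses replacing it can be omitted.
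\end{abstract}
\maketitle

\section{Introduction}

Lagrangian field theory on a quantum spacetime needs jets of fields over a noncommutative algebra $A$ with differential structure $(\Omega,\extd)$. Majid and Sim\~ao \cite[Thm~4.8]{MS} build these on the quantum symmetric forms $\Omega_S$, with their braided shuffle product $\odot$. They start from a bimodule connection $\nabla$ on $\Omega^1$ which is torsion free, $\wedge$-compatible, extendable and Leibniz compatible. We call such a connection \emph{admissible}. If it is also flat, then $\bigoplus_{i\le k}\Omega^i_S$ is a bimodule under the `bullet' actions
\begin{equation}\label{bullet}
a\bullet\xi=j^k(a)\odot\xi,\qquad \xi\bullet a=\xi\odot j^k(a),\qquad j^k(a)=a+\extd a+\nabla\extd a+\cdots+\nabla^ka,
\end{equation}
and the prolongation $j^k$ is a bimodule map. Flatness is a strong restriction even classically, and its removal is posed as a problem in \cite[\S7]{MS}.

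The closest later work is that of Flood, Mantegazza and Winther \cite{FMW}. They define holonomic jets for every differential structure. These carry the ordinary left action and the right bullet action, but come with no product or left bullet action. Their jet sequence is proved exact when $\Omega^1,\Omega^2,\Omega^3$ are flat modules and certain Spencer cohomology groups vanish \cite[Thm~8.30]{FMW}, and its splittings are studied in \cite{FMW2}. The dual statement, under a Koszul hypothesis, is Positselski's relative Poincar\'e--Birkhoff--Witt theorem \cite{Pos}. Prots \cite{Pro} shows that exactness can fail for simplicial calculi. Han and Majid \cite{HM} obtain jet algebras over a noncommutative base by cotwisting classical ones.

Here we take an admissible connection with arbitrary curvature $R$. The derivatives $\nabla^na$ are then no longer quantum symmetric. They obey Ricci identities instead, and we define $\CJ^k$ as the space of solutions of these identities. Section~\ref{seclow} shows this to order 4, where a new condition first appears, and Section~\ref{secgen} treats all orders. As a left module, $\CJ^k$ is a description of the holonomic jets of \cite{FMW} in terms of $\nabla$. Our results concern its product and its size.

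The first main result, Theorem~\ref{thmalg}, identifies exactly what has to replace flatness. The actions \eqref{bullet} both preserve $\CJ^k$ if and only if the covariant derivatives $\dn^pR$ are bimodule maps for $p\le k-3$, and then $\CJ^k$ is an algebra. The second, Theorem~\ref{thmonto}, shows that surjectivity of $\CJ^k\to\CJ^{k-1}$ is then decided on the indecomposable elements of $\Omega_S$ of degrees $2,\dots,k-2$. In particular, if $\Omega_S$ is generated in degree one, then all the sequences
\[0\to\Omega^k_S\to\CJ^k\to\CJ^{k-1}\to0\]
are exact. No Koszul, Spencer or projectivity hypothesis is used. For flat $\nabla$ we recover the bimodules of \cite{MS}. Section~\ref{secE} treats vector bundles, with none of the conditions on the bundle imposed in \cite[Thm~5.9]{MS}.

One would like \cite[Thm~4.8]{MS} to hold for every admissible connection after correcting $j^k$ by curvature terms. We prove this for Hecke braidings, but Section~\ref{secex} shows that it is false in general: in characteristic 3 there may be no multiplicative prolongation into $(\Omega_S,\odot)$ at order 3. That section also gives two examples over $\C$ in which $\CJ^4\to\CJ^3$ is not onto, one for each of our two hypotheses. On the positive side, Theorem~\ref{thmalg} applies in all orders to the fuzzy sphere and to every irreducible quantum flag manifold.

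The operator $\nabla-S$ used below is the Spencer operator, in the form familiar from Fedosov's work \cite{Fed}. The idea that primitive elements, dual to our indecomposables, control PBW properties is known for braided enveloping algebras; see \cite{Ard}.

\section{Preliminaries}\label{secpre}

We work over a field $\K$. The algebra $A$ is unital, $\Omega$ is generated by $A$ and $\extd A$, and tensor products of modules are over $A$. Conventions are those of \cite{BM,MS}. Thus a left connection $\nabla_E:E\to\Omega^1\tens E$ has curvature $R_E=(\extd\tens\id-\id\wedge\nabla_E)\nabla_E$. It is a bimodule connection if $\nabla_E(ea)=(\nabla_Ee)a+\sigma_E(e\tens\extd a)$ for a bimodule map $\sigma_E$. In that case $E\tens G$ has the connection $\nabla_E\tens\id+(\sigma_E\tens\id)(\id\tens\nabla_G)$.

A left module map $\phi:E\to M$ between modules with connection has the covariant derivative
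\[\dn\phi=\nabla_M\phi-(\id\tens\phi)\nabla_E,\]
which is again a left module map. We call $\phi$ \emph{parallel} if $\dn\phi=0$. Parallel maps intertwine curvatures. If $\phi$ is a bimodule map between bimodule connections, the right Leibniz rule shows that
\begin{equation}\label{commute}
\dn\phi\text{ is a bimodule map}\iff\sigma_M(\phi\tens\id)=(\id\tens\phi)\sigma_E .
\end{equation}
Expanding the definitions gives
\begin{align}
\dn(\psi\phi)&=(\dn\psi)\phi+(\id\tens\psi)\dn\phi,\label{comp}\\
\dn(\phi\tens\psi)&=\dn\phi\tens\psi+(\sigma_M\tens\id)(\phi\tens\dn\psi),\label{tensor}
\end{align}
where \eqref{tensor} requires $\phi$ and $\dn\phi$ to be bimodule maps.

Put $T^n=(\Omega^1)^{\tens n}$. A bimodule connection $(\nabla,\sigma)$ on $\Omega^1$ induces connections $\nabla_n$ on $T^n$, with $\nabla_0=\extd$. Their curvatures are written $R_n$, and $R=R_1$. We write $\sigma_i,\wedge_i$ for the maps applied in positions $i,i+1$. The connection is \emph{admissible} if it is
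\begin{itemize}
\item torsion free: $\wedge\nabla=\extd$, which implies $\wedge(\id+\sigma)=0$;
\item $\wedge$-compatible: $\nabla_2$ descends to a bimodule connection on $\Omega^2$;
\item extendable: $\wedge_1\sigma_2\sigma_1$ descends to $\sigma_{\Omega^1,\Omega^2}:\Omega^1\tens\Omega^2\to\Omega^2\tens\Omega^1$;
\item Leibniz compatible: $\dn\sigma=0$.
\end{itemize}
\emph{Throughout Sections~\ref{secpre}--\ref{secE}, $\nabla$ is admissible.} Then $\sigma$ obeys the braid relations and $R$ is a bimodule map \cite[Lem.~3.5]{MS}. We also use the fact that, if $E$ is extendable and $R_E$ is a bimodule map, then \cite[Thm~4.15]{BM}
\begin{equation}\label{curvtens}
R_{E\tens G}=R_E\tens\id+(\sigma_{E,\Omega^2}\tens\id)(\id\tens R_G).
\end{equation}
In particular each $R_n$ is a bimodule map. The maps $\wedge$ and $\sigma$ are parallel. Hence so are $\sigma_{\Omega^2}$ and $\sigma_{\Omega^1,\Omega^2}$, which they induce on quotients. By \eqref{comp} and \eqref{tensor}, so are all composites and tensor products of these maps.

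Let $T=\prod_nT^n$, with projections $\pr_n\xi=\xi_n$, and let $T_k=T/\prod_{n>k}T^n$. Tensor products with $T$ are formed degree by degree. The $\nabla_n$ give a bimodule connection $(\nabla,\sigma_T)$ on $T$. Let $S:T\to\Omega^1\tens T$ be zero on $T^0$ and the identification $T^{n+1}=\Omega^1\tens T^n$ elsewhere. It is a parallel bimodule map. The braided shuffle product is given by the module actions when one factor lies in $T^0$, and otherwise by the recursion
\begin{equation}\label{shuffle}
S(\xi\odot\eta)=(\id\tens\odot)\big(S\xi\tens\eta+(\sigma_T\tens\id)(\xi\tens S\eta)\big).
\end{equation}
On $T^m\tens T^n$ it is the braided binomial $\left[{m+n\atop n},\sigma\right]$ of \cite[Def.~4.2]{MS}.

By \cite[Lems~4.3, 4.4, 4.6, 4.7]{MS}, none of which uses flatness, $\odot$ is associative and parallel, the spaces $\Omega^n_S=\bigcap_i\ker\wedge_i\subseteq T^n$ form a graded subalgebra $\Omega_S$, and
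\[j:A\to T,\qquad j(a)=\sum_n\nabla^na,\qquad \nabla^na=\nabla_{n-1}\cdots\nabla_0a,\]
is an algebra map. We write $j^k$ for its image in $T_k$. The subalgebra generated by $A$ and $\Omega^1$ is the braided-symmetric or Nichols algebra $S_\sigma\subseteq\Omega_S$. Its degree $n$ part is the image of $[n,\sigma]!=\sum_{w\in S_n}\sigma_w$.

\section{Ricci identities to order 4}\label{seclow}

For any left connection $E$, torsion freeness gives
\begin{equation}\label{torsion}
\wedge_1\nabla_{\Omega^1\tens E}=\extd\tens\id-\id\wedge\nabla_E .
\end{equation}
Hence the tensors $\xi_n=\nabla^na$ obey $\wedge_1\xi_{n+2}=R_n\xi_n$. Differentiating these relations, we obtain in orders 2 and 3
\begin{equation}\label{ord3}
\wedge\xi_2=0;\qquad\qquad\wedge_1\xi_3=R\xi_1,\qquad\wedge_2\xi_3=0,
\end{equation}
and in order 4
\begin{equation}\label{ord4}
\wedge_1\xi_4=R_2\xi_2,\qquad\wedge_2\xi_4=(\dn R)\xi_1+(\id\tens R)\xi_2,\qquad\wedge_3\xi_4=0 .
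\end{equation}
We take these as the equations defining jets. Every coefficient in \eqref{ord3} is a bimodule map. In \eqref{ord4} the same holds for all but $\dn R$, which by \eqref{commute} is a bimodule map exactly when
\begin{equation}\label{first}
\sigma_{\Omega^2\tens\Omega^1}(R\tens\id)=(\id\tens R)\sigma .
\end{equation}
This condition is invisible both classically and in the flat case. Section~\ref{secconst} shows that it does not follow from admissibility. Its higher analogues are as follows.

\begin{definition}
A left module map $\phi$ between bimodule connections is \emph{$r$-regular} if $\dn^p\phi$ is a bimodule map for $0\le p\le r$. It is \emph{regular} if this holds for all $r$.
\end{definition}

The curvature is always $0$-regular, and the condition is empty for $r<0$. A parallel curvature is regular, as is the curvature of any connection on a classical manifold.

\begin{lemma}\label{lemreg}
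Among tensor products of copies of $\Omega^1$ and $\Omega^2$, the $r$-regular maps are closed under sums, composition, and tensoring with $\id_{\Omega^1}$ on either side. If $R$ is $r$-regular, then so is every $R_n$.
\end{lemma}
\begin{proof}
The case $r=0$ is clear. For $r\ge1$, a bimodule map $\phi$ is $r$-regular if and only if $\dn\phi$ is $(r-1)$-regular. The first claim follows by induction from \eqref{comp} and the two cases
\[\dn(\phi\tens\id)=\dn\phi\tens\id,\qquad\dn(\id\tens\phi)=\sigma_1(\id\tens\dn\phi)\]
of \eqref{tensor}, since $\sigma_1$ is parallel. The second follows from \eqref{curvtens} with $E=\Omega^1$ and $G=T^{n-1}$.
\end{proof}

\section{General jet bundle for a connection with curvature}\label{secgen}

\subsection{Higher Ricci identities}

Put $D=\nabla-S$. This is a bimodule connection on $T$ with the same braiding $\sigma_T$, and $Dj(a)=0$. By \eqref{shuffle}, the product $\odot$ is parallel for $D$ as well as for $\nabla$. The curvature of $D$ is
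\[F=R_T-(\extd\tens\id-\id\wedge\nabla)S+(\id\wedge S)\nabla-(\id\wedge S)S .\]
The middle terms cancel by \eqref{torsion}, because $S$ is parallel for $\nabla$. The component of $F$ in $\Omega^2\tens T^n$ is therefore the bimodule map
\[F_n\xi=R_n\xi_n-\wedge_1\xi_{n+2}.\]

For a left module map $\phi$ defined on $T$ or $T\tens T$, we write $\phi'$ for its covariant derivative when $D$ is used on the source. We call this the \emph{total derivative}. For a left module map $\beta$ on $T^l$ we have
\begin{equation}\label{total}
(\beta\,\pr_l)'=(\dn\beta)\pr_l+(\id\tens\beta)\pr_{l+1}.
\end{equation}
Let $F_n^{(p)}:T\to T^p\tens\Omega^2\tens T^n$ be the $p$-th total derivative of $F_n$. Since $\wedge_i$ is parallel, \eqref{total} gives
\begin{equation}\label{ricci}
F^{(p)}_n\xi=\sum_{i=0}^pc^n_{p,i}\,\xi_{n+i}-\wedge_{p+1}\xi_{p+n+2},\qquad c^n_{0,0}=R_n,\quad c^n_{p+1,i}=\dn c^n_{p,i}+\id\tens c^n_{p,i-1}.
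\end{equation}
Coefficients with $i$ outside $[0,p]$ are zero. We call $p+n+2$ the \emph{order} of $F^{(p)}_n$. Note that $c^n_{p,0}=\dn^pR_n$, and that $c^0_{p,i}=0$ because $R_0=0$.

\begin{definition}\label{defJ}
The space $\CJ^k\subseteq T_k$ of $k$-jets is the joint kernel of the $F_n^{(p)}$ of order at most $k$. We write $\pi_k:\CJ^k\to\CJ^{k-1}$ for the projection.
\end{definition}

For $k\le4$ these are the equations \eqref{ord3} and \eqref{ord4}. In general $\CJ^k$ is a left submodule. It contains $j^k(A)$, because $Fj(a)=0$ and $\phi'(j(a))=\nabla\phi(j(a))$. In particular it contains $A=Aj^k(1)$. From \eqref{ricci} we read off that
\[\ker\pi_k=\Omega^k_S,\qquad\text{and}\qquad\CJ^k=\bigoplus_{i\le k}\Omega^i_S\quad\text{if }R=0 .\]

To compare connections, choose arbitrary left connections on the $T^n$ and on the $T^p\tens\Omega^2\tens T^n$. The same recipe produces $\tilde D=\tilde\nabla-S$, its curvature $\tilde F$, and spaces $\tilde\CJ^k$.

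\begin{proposition}\label{propind}
The right bullet action preserves $\CJ^k$. There are left module isomorphisms $\tilde\CJ^k\cong\CJ^k$ compatible with the projections. If the tilded connections come from a second admissible connection, with any braiding, these isomorphisms respect the prolongations and the right bullet actions.
\end{proposition}
\begin{proof}
Let $\Phi:T\to T$ be a left module map whose component $\Phi_n$ depends only on $\xi_0,\dots,\xi_n$, and suppose $D\Phi=(\id\tens\Phi)\tilde D$. Then $F\Phi=(\id\tens\Phi)\tilde F$. So $F_n\Phi$ is a sum of maps $\beta\tilde F_m$, with $m\le n$ and $\beta$ a left module map. Differentiating by \eqref{comp}, we find that $F_n^{(p)}\Phi$ is a sum of maps $\beta\tilde F_m^{(l)}$ with $l+m\le p+n$. Hence $\Phi(\tilde\CJ^k)\subseteq\CJ^k$. Taking $\tilde D=D$ and $\Phi(\xi)=\xi\odot j(a)$ proves the first claim.

The equation $D\Phi=(\id\tens\Phi)\tilde D$ is the recursion
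\[\Phi_{n+1}=\nabla_n\Phi_n-(\id\tens\Phi_n)\tilde D .\]
It therefore has a unique solution for each left module map $\Phi_0$. Take $\Phi_0=\pr_0$. By \eqref{total}, $\Phi_n\xi$ is $\xi_n$ plus terms in lower components. So $\Phi$ is invertible, and the first paragraph applies equally to $\Phi^{-1}$.

Finally, $j(a)$ is the only element of $\ker D$ with degree zero part $a$, so $\Phi\tilde j=j$. The maps $\xi\mapsto\Phi(\xi\,\tilde\bullet\,a)$ and $\xi\mapsto\Phi(\xi)\bullet a$ solve the same recursion with initial term $\xi_0a$, so they agree.
\end{proof}

If $\Omega^1$ and $\Omega^2$ are flat right modules, $\CJ^k$ is the holonomic jet module $J^k_\extd A$ of \cite{FMW}. Indeed, our equations then say that $\pi_k\xi\in\CJ^{k-1}$, that $D\xi\in\Omega^1\tens\CJ^{k-1}$, and that $F\xi=0$ in $\Omega^2\tens T_{k-2}$. Under $\xi\mapsto(\pi_k\xi,-D\xi)$ this becomes their recursive definition of $J^k_\extd\subseteq J^1_\extd J^{k-1}_\extd$. None of our theorems depends on this comparison.

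\subsection{Jet bimodules}

Lemma~\ref{lemreg} and induction on $p$ in \eqref{ricci} show that
\begin{equation}\label{coeff}
R\text{ is $r$-regular}\ \Longrightarrow\ c^n_{p,i}\text{ is $(r-p+i)$-regular.}
\end{equation}
Suppose that $R$ is $(k-3)$-regular. An operator $F_n^{(p)}$ of order at most $k$ has either $n=0$ or $p\le k-3$, so it is a bimodule map. This allows us to prove a Leibniz rule for the Ricci identities themselves.

\begin{lemma}\label{lemleib}
Let $R$ be $(k-3)$-regular and $p+n+2\le k$. Then $F^{(p)}_n\circ\odot$ is a finite sum of maps
\[\Lambda\circ(F^{(u)}_m\tens\pr_l)\qquad\text{and}\qquad\Lambda\circ(\pr_l\tens F^{(u)}_m),\]
where $u+m+l=p+n$ and each $\Lambda$ is a parallel bimodule map. Consequently:
\begin{enumerate}
\item $\CJ^k\odot\CJ^k\subseteq\CJ^k$;
\item if $\xi,\eta\in T_k$ have $\xi_0=\eta_0=0$ and project into $\CJ^{k-1}$, then $\xi\odot\eta\in\CJ^k$.
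\end{enumerate}
\end{lemma}
\begin{proof}
The connection $(T,D)$ is extendable and its curvature is a bimodule map. Since $\odot$ is parallel for $D$, equation \eqref{curvtens} gives
\[F\circ\odot=(\id\tens\odot)\big(F\tens\id+(\sigma_{T,\Omega^2}\tens\id)(\id\tens F)\big).\]
Taking components gives the case $p=0$.

Suppose the formula holds for $p$, with $p+n+3\le k$, and take its total derivative. On the left we obtain $F_n^{(p+1)}\circ\odot$. On the right, each $F^{(u)}_m$ that occurs and its total derivative have order at most $k$, so both are bimodule maps. The same holds for $\pr_l$ and $\pr_l'=\pr_{l+1}$. We may therefore use \eqref{comp} and \eqref{tensor}:
\[\big(\Lambda(\phi\tens\psi)\big)'=(\id\tens\Lambda)\big(\phi'\tens\psi+(\sigma_M\tens\id)(\phi\tens\psi')\big),\]
where $M$ is the target of $\phi$. As $\sigma_M$ is parallel, both terms have the required form.

Part (1) is now immediate. In (2), the terms with $l=0$ vanish because $\xi_0=\eta_0=0$. Those with $l\ge1$ involve an operator $F^{(u)}_m$ of order at most $k-1$, so they vanish too.
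\end{proof}

\begin{theorem}\label{thmalg}
For an admissible connection and $k\ge0$, the following are equivalent.
\begin{enumerate}
\item The maps $\dn^pR$ are bimodule maps for all $p\le k-3$.
\item $\CJ^k$ is a subalgebra of $(T_k,\odot)$.
\item The left bullet action preserves $\CJ^k$.
\item The ordinary right action of $A$ preserves $\CJ^k$.
\end{enumerate}
These conditions always hold for $k\le3$. When they hold, \eqref{bullet} makes $\CJ^k$ a bimodule, $j^k$ and $\pi_k$ are bimodule maps, and $\pi_kj^k=j^{k-1}$. Each bullet action also commutes with the ordinary action on the other side.
\end{theorem}
\begin{proof}
Lemma~\ref{lemleib} shows that (1) implies (2). Since $\CJ^k$ contains $A$ and $j^k(A)$, (2) implies (3) and (4).

Either of (3) and (4) gives $j^k(a)b\in\CJ^k$ for all $a,b\in A$. We deduce (1) by induction on $p$, the case $p=0$ being known. Let $1\le p\le k-3$ and suppose $R$ is $(p-1)$-regular. By \eqref{coeff}, the $c^1_{p,i}$ with $i\ge1$ are bimodule maps. So
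\[0=F^{(p)}_1\big(j(a)b\big)-F^{(p)}_1\big(j(a)\big)b=(\dn^pR)\big((\extd a)b\big)-\big((\dn^pR)(\extd a)\big)b .\]
As $\dn^pR$ is a left module map and $\Omega^1=A\extd A$, it is a bimodule map.

The remaining claims hold because $\odot$ is associative and $j^k$ and $\pi_k$ are algebra maps.
\end{proof}

\subsection{Surjectivity of the jet projections}

For $m\ge2$, define the bimodule of indecomposable quantum symmetric forms by
\[Q^m=\Omega^m_S\Big/\sum_{0<i<m}\Omega_S^i\odot\Omega_S^{m-i}.\]
Let $H^k$ be the cokernel of
\[(\wedge_1,\dots,\wedge_{k-1}):T^k\to\bigoplus_{p+n=k-2}T^p\tens\Omega^2\tens T^n .\]
For $\xi\in\CJ^{k-1}$, let $o_k(\xi)\in H^k$ be the class of the tuple $\big(\sum_ic^n_{p,i}\xi_{n+i}\big)_{p+n=k-2}$. By \eqref{ricci}, $\xi$ lifts to $\CJ^k$ if and only if $o_k(\xi)=0$.

\begin{theorem}\label{thmonto}
Let $R$ be $(k-3)$-regular and let $\pi_i$ be onto for $i<k$. Then $o_k$ induces bimodule maps
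\[o_{k,m}:Q^m\to H^k,\qquad m=k-2,\ k-3,\ \dots,\ 2,\]
each defined once its predecessors vanish. The projection $\pi_k$ is onto if and only if they all vanish.
\end{theorem}
\begin{proof}
By \eqref{coeff}, $o_k$ is a bimodule map for the ordinary actions. Let $\CF^m\subseteq\CJ^{k-1}$ consist of the jets which vanish in degrees below $m$. Since the lower projections are onto, taking leading terms gives $\CF^m/\CF^{m+1}\cong\Omega^m_S$ for $m\le k-1$. The map $o_k$ involves only $\xi_0,\dots,\xi_{k-2}$, so it kills $\CF^{k-1}$.

Suppose $2\le m\le k-2$ and $o_k$ kills $\CF^{m+1}$. It then induces a map on $\Omega^m_S$. Let $\alpha\in\Omega^i_S$ and $\beta\in\Omega_S^{m-i}$ with $0<i<m$, and choose $\xi\in\CF^i$ and $\eta\in\CF^{m-i}$ with these leading terms. Then $\xi\odot\eta\in\CF^m$ has degree $m$ part $\alpha\odot\beta$. It lifts to $\CJ^k$ by Lemma~\ref{lemleib}(2), applied to any extensions of $\xi,\eta$ to $T_k$. So the induced map kills $\alpha\odot\beta$ and descends to a map $o_{k,m}$ on $Q^m$. It vanishes exactly when $o_k$ kills $\CF^m$.

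Thus all the $o_{k,m}$ vanish if and only if $o_k$ kills $\CF^2$. Finally $\CJ^{k-1}=\CF^2+Aj^{k-1}(A)$, because $aj(b)-ab=a\extd b+\cdots$. Every element of $Aj^{k-1}(A)$ lifts.
\end{proof}

The first obstruction is algebraic in the curvature: $o_{k,k-2}$ sends $\alpha$ to the class of the tuple $\big((\id^{\tens p}\tens R_n)\alpha\big)_{p+n=k-2}$. All the obstructions vanish if $R=0$. They also vanish, whatever $H^k$ may be, if there are no indecomposables.

\begin{corollary}\label{coronto}
Let $r\ge1$. Suppose that $R$ is $(r-1)$-regular and that $\Omega^m_S=\im[m,\sigma]!$ for $m\le r$. Then
\[0\to\Omega_S^k\to\CJ^k\to\CJ^{k-1}\to0\]
is exact for $k\le r+2$. In particular:
\begin{enumerate}
\item it is exact for $k\le3$ for every admissible connection;
\item it is exact for all $k$ if $R$ is regular and $\Omega_S=S_\sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $Q^m=0$ for $2\le m\le r$, so Theorem~\ref{thmonto} applies inductively. For $r=1$ the hypotheses are automatic.
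\end{proof}

In case (2), the associated graded algebra of $\CJ^k$ is $\Omega_S^{\le k}=\bigoplus_{i\le k}\Omega^i_S$ with its truncated product. Hence $\CJ^k$ is generated as an algebra by $A$ and $j^k(A)$. If the $\Omega^i_S$ are projective left modules, the sequences split and $\CJ^k\cong\Omega_S^{\le k}$ as a left module. Section~\ref{secthree} shows that the product need not then be the undeformed $\odot$.

\subsection{Hecke braidings}

For the following braidings the product can be kept undeformed, and the curvature corrections to $j^k$ have a closed form. Write $[n]_\nu=1+\nu+\cdots+\nu^{n-1}$.

\begin{proposition}\label{prophecke}
Let $k\ge2$. Suppose that $(\sigma+\id)(\sigma-\nu\,\id)=0$, that $\ker\wedge=\im(\id+\sigma)$, and that $[n]_\nu\ne0$ for $1\le n\le k$. Put $P_n=[n,\sigma]!/[n]_\nu!$. Then, for any curvature, $\Omega_S^{\le k}$ is a bimodule under \eqref{bullet} with $j^k$ replaced by
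\[a\mapsto\sum_{n\le k}P_n\nabla^na,\]
and this prolongation is a bimodule map. If $R$ is $(k-3)$-regular, then $P=\bigoplus P_n:\CJ^k\to\Omega_S^{\le k}$ is an algebra isomorphism.
\end{proposition}
\begin{proof}
Since $\nu\ne-1$, the bimodule $T^2$ is the direct sum of the two eigenspaces of $\sigma$. Hence $\ker\wedge_i=\ker(\sigma_i-\nu)$. The Hecke symmetriser obeys $\sigma_iP_n=P_n\sigma_i=\nu P_n$, so $P_n$ is a projection onto $\Omega^n_S$.

This identity and the factorisation $[m+n,\sigma]!=\left[{m+n\atop n},\sigma\right]([m,\sigma]!\tens[n,\sigma]!)$ give, for $\xi\in T^m$ and $\eta\in T^n$,
\[P_{m+n}(\xi\odot\eta)=\frac{[m+n]_\nu!}{[m]_\nu!\,[n]_\nu!}P_{m+n}(\xi\tens\eta)=P_m\xi\odot P_n\eta .\]
So $P:T_k\to\Omega_S^{\le k}$ is an algebra map, and hence so is $Pj^k$. This proves the first claim. Under the regularity assumption, Corollary~\ref{coronto} shows that the graded pieces of $\CJ^k$ are the $\Omega_S^n$. The map $P$ is the identity on these.
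\end{proof}

\section{Jets for a vector bundle}\label{secE}

Let $E$ be any bimodule. As in \cite{FMW}, we tensor it with the scalar jets. We put $\CJ^k_E=\CJ^k\tens_\bullet E$, where the tensor product uses the right bullet action on $\CJ^k$. The algebra structure now supplies the left bullet action, without any connection on $E$.

\begin{theorem}
Let $R$ be $(k-3)$-regular. Then
\[a\bullet(\xi\tens e)\bullet b=(j^k(a)\odot\xi)\tens eb,\qquad j^k_E(e)=1\tens e\]
make $\CJ^k_E$ a bimodule and $j^k_E$ a bimodule map, compatibly with the projections. If $\pi_k$ is onto and $E$ is flat as a left module, then
\[0\to\Omega^k_S\tens E\to\CJ^k_E\to\CJ^{k-1}_E\to0\]
is exact. Under the hypotheses of \cite[Thm~5.9]{MS}, $\CJ^k_E$ is isomorphic to the bimodule constructed there.
\end{theorem}
\begin{proof}
The actions are well defined by Theorem~\ref{thmalg}, and $j^k_E(aeb)=j^k(a)\tens eb$. On $\Omega^k_S=\ker\pi_k$ the bullet action is the ordinary one. Tensoring the scalar sequence with $E$ therefore gives the stated sequence.

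In the setting of \cite[Thm~5.9]{MS}, let $\hat j_E$ be the prolongation defined there. It is a bimodule map, so $\xi\tens e\mapsto\xi\odot\hat j_E(e)$ is a well-defined bimodule map from $\CJ^k_E$ to $\bigoplus_{i\le k}\Omega^i_S\tens E$. Filter both sides by order of vanishing. The $i$-th graded piece of the source is a quotient of $\Omega^i_S\tens E$, and the resulting map from $\Omega^i_S\tens E$ to the $i$-th graded piece of the target is the identity. So we have an isomorphism.
\end{proof}

\section{Examples and counterexamples}\label{secex}

Two observations will be used to check admissibility. First, if $\ker\wedge=\im(\id+\sigma)$, then Leibniz compatibility implies $\wedge$-compatibility and extendability. This follows from $\nabla_2\sigma=\sigma_2\nabla_2$ and $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$. Second, suppose $\extd$ is the graded commutator with a 1-form $\theta$, and $\sigma$ is a bimodule map obeying the braid relations and $\wedge(\id+\sigma)=0$. Then
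\begin{equation}\label{inner}
\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)
\end{equation}
is a torsion free, Leibniz compatible bimodule connection \cite[Prop.~6.1]{MS}.

\subsection{The fuzzy sphere and $M_2(\C)$}\label{secconst}

Let $\K=\C$ and let $\Omega^1$ have a central basis generating a Grassmann algebra. A torsion free connection with constant Christoffel symbols has $\sigma$ the flip on the basis, and is admissible. All $\dn^pR$ have constant coefficients, so $R$ is regular, and $\Omega_S=S_\sigma$. All the results above then apply in every order. This includes the curved quantum Levi-Civita connections on the fuzzy sphere \cite{LM}.

For a curvature which is not regular, take the calculus on $M_2(\C)$ of \cite[\S6.1]{MS}. It has a central basis $s,t$, with $s^2=t^2=0$ and $s\wedge t=t\wedge s=\theta^2$. Let $\sigma$ fix $s\tens s$ and $t\tens t$, and be minus the flip on the mixed terms. Then \eqref{inner} is admissible, and
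\[R\omega=\theta^2\tens\omega-\sigma_{\Omega^1,\Omega^2}(\omega\tens\theta^2)=2\theta^2\tens\omega .\]
Since $\sigma_{\Omega^2}(\theta^2\tens\omega)=-\omega\tens\theta^2$, the two sides of \eqref{first} are nonzero and differ by a sign. So $\CJ^4$ is not a subalgebra, although the first part of Proposition~\ref{prophecke} applies.

\subsection{Irreducible quantum flag manifolds}

Let $A=\mathcal O_q(G/L_S)$, $0<q<1$, with its Heckenberger--Kolb calculus \cite{HK}. We use the following facts, for which see \cite{HK,BGKO}.
\begin{itemize}
\item $\Omega$ is the maximal prolongation of $\Omega^1$.
\item $\Omega^1$ has a covariant torsion free bimodule connection \cite[Thm~6.14]{BGKO}.
\item By Takeuchi's monoidal equivalence, covariant left module maps between covariant subquotients of the $T^n$ correspond to maps of $U_q(\mathfrak l_S)$-modules, and are bimodule maps.
\item A central grouplike element of $U_q(\mathfrak l_S)$ acts on the fibres of $\Omega^{(1,0)}$ and $\Omega^{(0,1)}$ by mutually inverse nontrivial powers of $q$.
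\end{itemize}
The last two facts show that a covariant left module map vanishes if it changes the parity of the tensor degree. For the braid relations in this setting, see also \cite{CDOR}.

\begin{proposition}
This connection is admissible and has parallel curvature. Hence Theorem~\ref{thmalg} applies for every $k$.
\end{proposition}
\begin{proof}
The left module maps $\dn\sigma$ and $\wedge_2\nabla_2|_{\Omega^2_S}$ vanish by parity. This gives Leibniz compatibility and $\wedge$-compatibility. Next, $R$ is covariant, hence a bimodule map. So \eqref{torsion} and $\dn\sigma=0$ give
\[0=R(\omega b)-R(\omega)b=\wedge_1\sigma_2\sigma_1(\omega\tens\nabla\extd b).\]
For the maximal prolongation, $\ker\wedge$ is generated by the elements $\sum\extd a_i\tens\extd b_i=-\sum a_i\nabla\extd b_i$ with $\sum a_i\extd b_i=0$. Extendability follows. Finally $\dn R=0$ by parity.
\end{proof}

\subsection{A crossed product with no undeformed jets}\label{secthree}

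Let $\K$ have characteristic 3, and give $B=\K[x,y,z]$ its usual differential forms. Define an automorphism by
\[\phi(x)=x,\qquad\phi(y)=x+y,\qquad\phi(z)=z-xy^2 .\]
Put $X=\extd x\tens\extd x$, $Y=\extd y\tens\extd y$ and $Z=\extd x\tens\extd y+\extd y\tens\extd x$. Consider the torsion free connection
\[\nabla\extd x=\nabla\extd y=0,\qquad\nabla\extd z=\Gamma=(x+y)Y+yZ-yX .\]
From $\phi X=X$, $\phi Z=Z+2X$ and $\phi Y=Y+Z+X$ we obtain
\[\phi\Gamma-\Gamma=xY+yZ=\nabla\extd(-xy^2).\]
So $\nabla$ is $\phi$-invariant. Its curvature kills $\extd x$ and $\extd y$, has $R(\extd z)=\extd x\wedge\extd y\tens\extd x$, and is parallel.

Let $A=B\rtimes\mathbb Z$, with $gb=\phi(b)g$. Take $\Omega=\Omega(B)\rtimes\mathbb Z$ with $\extd g=0$, and set $\nabla(\omega g^n)=(\nabla\omega)g^n$. The flip on tensors over $B$ extends to the braiding of this connection. It is admissible with parallel curvature, and $\Omega_S=\Omega_S(B)\rtimes\mathbb Z$, where $\Omega_S(B)$ is commutative.

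\begin{proposition}\label{propthree}
There is no algebra map $A\to(\Omega_S^{\le3},\odot)$ of the form $j=\id+\extd+j_2+j_3$ with $j_i(A)\subseteq\Omega^i_S$.
\end{proposition}
\begin{proof}
Multiplicativity says that
\begin{align*}
j_2(ab)&=j_2(a)b+aj_2(b)+\extd a\odot\extd b,\\
j_3(ab)&=j_3(a)b+aj_3(b)+j_2(a)\odot\extd b+\extd a\odot j_2(b).
\end{align*}
These equations survive if we replace $j_2,j_3$ by their parts which preserve the degree in $g$. So we may assume that $j(B)\subseteq\Omega^{\le3}_S(B)$ and $j(g)=ug$, with $u\in\Omega^{\le3}_S(B)$ invertible. By commutativity, the relation $gb=\phi(b)g$ then gives $\phi j=j\phi$ on $B$.

Now set $x=y=z=0$ and $\extd z=0$. This is an algebra map onto the symmetric tensors in $\extd x,\extd y$ over $\K$. It carries $\phi$ to the linear map $L$ with $L\extd x=\extd x$ and $L\extd y=\extd x+\extd y$. Let $e_{ab}$ be the sum of all distinct words with $a$ letters $\extd x$ and $b$ letters $\extd y$, and let $\zeta$ be the image of $j_3(z)$. The degree 3 part of $\phi j(z)=j(z)-j(x)\odot j(y)\odot j(y)$ gives
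\[(L-1)\zeta=-\extd x\odot\extd y\odot\extd y=-2e_{12}=e_{12}.\]
However, in characteristic 3,
\[(L-1)e_{03}=e_{12}+e_{21}+e_{30},\qquad(L-1)e_{12}=2e_{21},\qquad(L-1)e_{21}=(L-1)e_{30}=0 .\]
Every element of the image of $L-1$ has equal coefficients of $e_{12}$ and $e_{30}$, a contradiction.
\end{proof}

A prolongation which is a bimodule map for actions of the form \eqref{bullet} is multiplicative. So \cite[Thm~4.8]{MS}, which is stated over any field, becomes false without flatness, however $j^k$ is corrected in degrees two and above. The condition $[n]_\nu\neq0$ in Proposition~\ref{prophecke} is also needed. By contrast, Theorem~\ref{thmalg} and Corollary~\ref{coronto} do give a jet bimodule $\CJ^3$ of full size in this example.

\subsection{Almost symplectic 4-manifolds}\label{seclee}

Let $\omega$ be a nondegenerate 2-form on a 4-manifold $M$. Wedging with $\omega$ is a bijection from 1-forms to 3-forms, so $\extd\omega=\lambda\wedge\omega$ for a unique Lee form $\lambda$ \cite{Lee}. Take $A=C^\infty(M)$, with real or complex values, and let $\Omega$ be the de Rham algebra modulo the differential ideal $(\omega)$. Then $\Omega^2_S$ consists of the symmetric tensors plus $A\omega$.

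There is a classical torsion free connection with $\nabla\omega=\lambda\tens\omega$, by Tondeur's formula \cite{Ton}. Namely, start with any torsion free $\nabla^0$. The tensor $N_{abc}=\nabla^0_a\omega_{bc}-\lambda_a\omega_{bc}$ has zero cyclic sum, and we may put
\[\nabla_a\eta_b=\nabla^0_a\eta_b-K^e_{ab}\eta_e,\qquad K^e_{ab}\omega_{ec}=\tfrac13(N_{abc}+N_{bac}).\]
This connection preserves $\Omega^2_S$, so it is admissible for $\Omega$, with $\sigma$ the flip. Its curvature is regular.

\begin{proposition}
The following are equivalent: $\pi_4$ is onto; every $\pi_k$ is onto; $\extd\lambda=0$.
\end{proposition}
\begin{proof}
If $\extd\lambda=0$, then $\omega$ is locally a multiple of a symplectic form. A Darboux chart provides a flat admissible connection, so every $\pi_k$ is locally onto by Proposition~\ref{propind}. The equations for $\CJ^k$ are bundle maps, so local lifts can be patched by a partition of unity.

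Conversely, suppose $\pi_4$ is onto. As $\pi_3$ is onto, there is a 4-jet $(0,0,\omega,\xi_3,\xi_4)$. Write $[\nabla_a,\nabla_b]\eta_c=R_{abc}{}^e\eta_e$ and $\mu_{ab}=\nabla_a\lambda_b-\nabla_b\lambda_a$, so that
\[R_{abc}{}^e\omega_{ed}+R_{abd}{}^e\omega_{ce}=\mu_{ab}\omega_{cd}.\]
The equations \eqref{ord4} say that, for some tensors $X,Y,Z$,
\begin{align*}
\xi_{abcd}-\xi_{bacd}&=R_{abc}{}^e\omega_{ed}+R_{abd}{}^e\omega_{ce}+\omega_{ab}X_{cd},\\
\xi_{abcd}-\xi_{acbd}&=R_{bcd}{}^e\omega_{ae}+\omega_{bc}Y_{ad},\\
\xi_{abcd}-\xi_{abdc}&=\omega_{cd}Z_{ab}.
\end{align*}
Sum the first two equations cyclically over $a,b,c$. The left sides agree, and so do the curvature terms, by the first Bianchi identity. Since $\omega\wedge$ is injective on 1-forms, $X=Y$. Summing the last two cyclically over $b,c,d$ similarly gives $Y=Z$.

Now antisymmetrise the first equation in $c,d$ and the third in $a,b$. The left sides again agree. With $\bar X_{ab}=X_{ab}-X_{ba}$, we get
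\[2\mu\tens\omega+\omega\tens\bar X=\bar X\tens\omega .\]
Reducing the second factor modulo $\omega$ shows that $\bar X\in A\omega$. Then $\mu=0$, that is, $\extd\lambda=0$.
\end{proof}

On $\mathbb R^4$, the form $\omega=\extd x_1\wedge\extd x_2+e^{x_1x_3}\extd x_3\wedge\extd x_4$ has $\lambda=x_3\extd x_1$, which is not closed. Thus the generation hypothesis in Corollary~\ref{coronto} cannot be omitted, and order 3 is the best possible bound for a general admissible connection, even with regular curvature.

\subsection{Two quantum doublets}\label{secdoub}

We now show that regularity cannot be omitted either. Let $t\in\C^\times$ not be a root of unity, and put $q=t^2$. On $\C^2\tens\C^2$ take the standard braiding
\[\hat R(e_ie_i)=qe_ie_i,\qquad\hat R(e_1e_2)=e_2e_1+(q-q^{-1})e_1e_2,\qquad\hat R(e_2e_1)=e_1e_2 .\]
It has eigenvalue $-q^{-1}$ on $e_1e_2-qe_2e_1$, and eigenvalue $q$ on $e_1e_1$, $e_2e_2$ and $e_1e_2+q^{-1}e_2e_1$.

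Let $W$ have basis $x_1,x_2,y_1,y_2$. For $u,v\in\{x,y\}$ define
\[\Psi(u_iv_j)=\chi_{uv}\sum_{m,n}\hat R_{ij}^{mn}v_mu_n,\qquad\chi_{xx}=q,\quad\chi_{yy}=1,\quad\chi_{yx}=t^{-1},\quad\chi_{xy}=t^{-3}.\]
This is the tensor product of $\hat R$ with a diagonal braiding, so it obeys the braid relations. On the mixed terms $\Psi^2=q^{-2}\hat R^2$. From the eigenvalues, $\CR=\ker(\id+\Psi)$ has as a basis the element $\rho=x_1x_2-t^2x_2x_1$ and the three mixed elements
\begin{equation}\label{mixed}
y_1x_1-tx_1y_1,\qquad y_2x_2-tx_2y_2,\qquad y_1x_2+t^{-2}y_2x_1-t(x_1y_2+t^{-2}x_2y_1).
\end{equation}
Put $\gamma=y_2x_1-t^{-1}x_1y_2$, which is not in $\CR$. Modulo \eqref{mixed} we have
\[y_2x_1=t^{-1}x_1y_2+\gamma,\qquad y_1x_2=t^{-1}x_2y_1+(t-t^{-3})x_1y_2-t^{-2}\gamma .\]
Moving $y_i$ to the right therefore gives
\begin{align*}
y_2x_1x_2&=x_1x_2y_2+\gamma x_2,\qquad\qquad y_2x_2x_1=x_2x_1y_2+tx_2\gamma,\\
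y_1x_1x_2&=x_1x_2y_1+(t^2-t^{-2})x_1^2y_2-t^{-1}x_1\gamma,\\
y_1x_2x_1&=x_2x_1y_1+(1-t^{-4})x_1^2y_2+(t-t^{-3})x_1\gamma-t^{-2}\gamma x_1 .
\end{align*}
Hence, modulo degree 3 multiples of \eqref{mixed},
\begin{equation}\label{normal}
y_i\rho-\rho y_i=\gamma x_i-t^3x_i\gamma .
\end{equation}

Let $U$ be the quotient of the free algebra on $W$ by \eqref{mixed}, $\gamma$ and $\rho-1$. Use these relations to rewrite $y_ix_j$ and $x_1x_2$. The only overlaps are $y_ix_1x_2$, and they resolve by the calculation above with $\gamma=0$. By the diamond lemma \cite{Ber}, $1$ and the four generators $w_1,\dots,w_4$ are linearly independent in $U$.

Take $A=\mathrm{End}_\C(U\tens_\C N)\supseteq U$, where $N$ has countably infinite dimension. Let $\Omega^1=A\tens_\C W^*$, with central dual basis $e^l$, and put $\theta=\sum w_le^l$ and $\extd a=[\theta,a]$.

We check that $\Omega^1=A\extd A$. Fix an isomorphism $N\cong U\tens_\C N$, and a functional $f$ on $U$ with $f(1)=0$ and $f(w_l)=\delta_{il}$. The maps $b:n\mapsto1\tens n$ and $a=f\tens\id$ then lie in $A$. They obey $ab=0$ and $aw_lb=\delta_{il}$, so $a\extd b=e^i$.

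Let $\sigma$ be the transpose of $\Psi$ on the basis, and set
\[\Omega^2=T^2/\im(\id+\sigma)=\mathrm{Hom}_\C(\CR,A),\qquad\Omega^3=0 .\]
Then $\theta^2$ is the scalar functional $\kappa$ on $\CR$ which is $1$ on $\rho$ and $0$ on \eqref{mixed}. It is central, so the graded commutator with $\theta$ has square zero. The connection \eqref{inner} is admissible, and $\Omega^2_S=\im[2,\sigma]!$.

\begin{proposition}
In this example $\pi_4$ is not onto.
\end{proposition}
\begin{proof}
By Proposition~\ref{propind}, we may compute using the left connection $\theta\tens(\ )$ on every module. Then $\tilde D\xi=\theta\tens\xi-S\xi$. Using $\extd\omega=\theta\wedge\omega+\omega\wedge\theta$, we find
\[\tilde F_n\xi=\theta^2\tens\xi_n-\wedge_1\xi_{n+2},\qquad\phi'=(\id\tens\phi)S .\]
View $T_k$ as the space of $A$-valued linear functions on words in $W$ of length at most $k$. Then $\tilde\CJ^k$ is the annihilator of the space $I_k$ spanned by the elements $u(\tau-\kappa(\tau))v$. Here $\tau\in\CR$, and $u,v$ are words of total length at most $k-2$.

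Since $y_i\rho-\rho y_i=[y_i,\rho-1]\in I_3$, equation \eqref{normal} gives $\gamma x_i-t^3x_i\gamma\in I_3$. Hence $\gamma\rho-t^6\rho\gamma\in I_4$, and so $(1-t^6)\gamma\in I_4$. Every element of $\tilde\CJ^4$ therefore vanishes on $\gamma$.

As $\gamma\notin\CR$, there is a 2-jet $(0,0,\xi_2)$ with $\xi_2(\gamma)=1$. It lifts to order 3 by Corollary~\ref{coronto}, but not to order 4.
\end{proof}

Thus Corollary~\ref{coronto} fails for $r=2$ if regularity is omitted. By \cite[Thm~8.30]{FMW}, the relevant Spencer groups of this calculus do not all vanish. They depend only on $\CR$, so their vanishing is not a consequence of our generation hypothesis for $r=2$.

\section{Concluding remarks}

For an admissible connection, regularity of the curvature is necessary and sufficient for the bullet actions to preserve the jets. Given regularity, the jets have full size exactly when the obstructions of Theorem~\ref{thmonto} vanish. The examples show that neither property follows from admissibility, and that the undeformed product on $\Omega_S$ cannot always be retained.

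Two finer questions are not settled here. Proposition~\ref{propthree} uses characteristic 3, and we do not know whether a multiplicative prolongation into $(\Omega_S,\odot)$ always exists in characteristic zero. Sections~\ref{seclee} and~\ref{secdoub} show only that the holonomic jets need not have full size there. Also, the bound $k\le r+2$ in Corollary~\ref{coronto} has been shown to be sharp only for $r=1$.

\end{document}
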